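\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,tikz,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{eg}[theo]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\null\hfill$\triangle$}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Generalized constrainahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a poset, the \emph{generalized constrainahedron}, to a convex configuration space whose collisions are measured by an arbitrary finite family of rational linear forms.
We realize this poset as a convex polytope, by slicing an explicit Minkowski sum with a linear subspace.
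We then show that the compactified configuration space is homeomorphic to the polytope, stratum by stratum.
Special cases include the constrainahedra of Bottman--Poliakova, Bottman's 2-associahedra, and the acyclonestohedra of Mantovani--Padrol--Pilaud.
Among the new cases are the polytopes that index collisions in a grid with marked points on both its horizontal and its vertical lines.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the main theorem of \cite{BP}, which says that the poset $C(m,n)$ of collisions in a grid of $m$ vertical and $n$ horizontal lines is the face poset of a convex polytope.
Our guiding example is a \emph{marked grid}, in which the lines also carry sliding points:

\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,1.5,3,4.5} \draw[thick] (\x,-1) -- (\x,3);
\foreach \y in {0,2} \draw[thick] (-1,\y) -- (5.5,\y);
\foreach \x/\y in {0/0.5,0/1.4,1.5/0.9,4.5/2.5,3.5/0,4/2} \fill (\x,\y) circle (3pt);
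\end{tikzpicture}
\end{center}

\noindent
The points cause two difficulties.
The distances that can shrink now satisfy linear relations.
Also, points on different lines pass each other freely, yet their order has to be remembered when those lines collide.

In \S\ref{sec:def}, we allow both phenomena for any finite family $E$ of rational linear forms, and define a poset $C(E,\cB)$ for each admissible family $\cB$ of brackets.
We check that marked grids fit this definition, and that they yield $C(m,n)$ when there are no points and the 2-associahedra when there are no horizontal lines.
In \S\ref{sec:circuits}, we describe the elements of $C(E,\cB)$ in terms of circuits.
In \S\ref{sec:polytope}, we prove our main result, Theorem~\ref{main}: \emph{every $C(E,\cB)$ is the face poset of a rational convex polytope}.
In \S\ref{sec:top}, we identify this polytope with a compactified configuration space, and in \S\ref{sec:comparison}, we compare it with other constructions.

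\subsection{Compactified configuration spaces}

Bottman--Poliakova expect $C(m,n)$ to index the strata of a compactified space of grids \cite[\S1.2]{BP}.
A similar expectation for trees of affine subspaces appears in \cite[\S1.1]{BBP24}.
We compactify by remembering the shape of every bracket up to dilation, in the manner of \cite{Gai,Gal}.
Theorem~\ref{homeo} says that the resulting space is homeomorphic to our polytope, with strata going to open faces.
In particular it is a regular CW ball.
For 2-associahedra, a compactification was defined by Gromov convergence in \cite{Bo2} and shown to be a ball in \cite{AB}; we do not compare that topology with ours.

\subsection{Earlier realizations}

Constrainahedra were realized in \cite{BP}, and again by Chapoton--Pilaud \cite{CP}.
Backman--Bottman--Poliakova \cite{BBP24} generalized the 2-associahedra of \cite{Bo1} to categorical $n$-associahedra and realized these as fans.
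In September 2026 they announced that all categorical $n$-associahedra are polytopal \cite{BBP26}, by means of a fan that they credit to OpenAI's Astra model.
They report a Lean formalization and defer the written proof.
We therefore claim no priority for the polytopality of 2-associahedra, although our proof is independent of their announcement.

In another direction, Mantovani--Padrol--Pilaud \cite{MPP} generalized Galashin's poset associahedra \cite{Gal} to \emph{acyclonestohedra}.
These allow arbitrary linear relations, but every form keeps a constant sign, and the polytopes are simple.

What is new here is that the forms may change sign and satisfy arbitrary relations at the same time, and that any further brackets may be added.
The theorems just cited do not treat general marked grids.
We take from \cite{MPP} the idea of selecting faces of a Minkowski sum by a linear section, using rapidly growing coefficients, and our frames adapt their oriented building sets.
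Our good timings extend the positive Bergman fans of \cite{AKW}, and play the role of the metric bracketings of \cite{BBP24}.

\section{Main definition}
\label{sec:def}

This section introduces $C(E,\cB)$ and its principal examples.
Face posets never include the empty face.

\subsection{Good timings}

\begin{defi}
A \emph{collision system} is a nonempty finite family $E$ of rational linear forms spanning the dual of $V=\bR^d$, together with a \emph{level} $\ell(e)\in\{1,\dots,k\}$ for each $e\in E$ and a set $D(e)\subset E$ of forms of level less than $\ell(e)$.
The form $e$ is \emph{hard} if $D(e)=\emptyset$, and \emph{soft} otherwise.
We require the \emph{configuration cone}
\[
U\coloneqq\{x\in V \mid e(x)>0\text{ for all hard }e\}
\]
to be nonempty.
The \emph{sizes} of $e\in E$ and $B\subset E$ are the functions on $U$ given recursively by
\[
r_e\coloneqq\sqrt{e^2+r_{D(e)}^2},\qquad r_B\coloneqq\sum_{e\in B}r_e .
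\]
\fin
\end{defi}

\noindent
A typical soft form $e$ is the difference in height of two points on distinct vertical lines.
Then $D(e)$ consists of the gaps between those lines, and $r_e$ is the distance between the points.

We regard $V$ as a subspace of $\bR^E$ via $x\mapsto(e(x))_e$, and use the following terms.
\begin{itemize}
\item For $B\subset E$, we write $\ell(B)$ for the highest level in $B$, and $B_{\le j}$ for the set of its elements of level at most $j$.
\item A \emph{relation} is a nonzero $\alpha\in\bR^E$ with $\sum\alpha_ee=0$. A \emph{circuit} is a minimal support of a relation. It determines that relation up to a scalar.
\item A \emph{chord} of a circuit $Z$ is a \emph{hard} form $g\notin Z$ such that $Z'\cup\{g\}$ and $Z''\cup\{g\}$ are circuits for some partition $Z=Z'\sqcup Z''$ with $|Z'|,|Z''|\ge2$.
\end{itemize}

\begin{defi}
A \emph{frame} is a family $\cG$ of nonempty subsets of $E$ with these properties:
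\begin{enumerate}
\item {\sc (Circuits)} It contains all singletons and all chordless circuits.
\item {\sc (Truncation)} If $B\in\cG$ and $B_{\le j}\ne\emptyset$, then $B_{\le j}\in\cG$.
\item {\sc (Union)} If $B,B'\in\cG$ share a form of level $\ell(B')$, then $B\cup B'\in\cG$.
\end{enumerate}
A family $\cB$ of nonempty subsets of $E$, called \emph{brackets}, is \emph{admissible} if it contains a frame and every nonempty $D(e)$.
\fin
\end{defi}

\noindent
The family of all nonempty subsets is always admissible, and adding brackets preserves admissibility.

\begin{defi}
Consider a pair $(\delta,\eps)\in\bR^E\times\{-1,0,1\}^E$ with $\eps_e=1$ for all hard $e$.
Put $\delta_B\coloneqq\max_{e\in B}\delta_e$, with $\delta_\emptyset=-\infty$, and $\tp(B)\coloneqq\{e\in B\mid\delta_e=\delta_B\}$.
The pair is \emph{good} if for each $\lambda\in\bR$ there is $x_\lambda\in V$ with
\begin{equation}\label{eq:good}
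e(x_\lambda)=0\ \text{ if }\delta_e<\lambda,\qquad
\eps_e\,e(x_\lambda)>0\ \text{ if }\delta_e=\lambda\text{ and }\eps_e\ne0 .
\end{equation}
A \emph{timing} is a vector $\sigma\in\bR^E$.
It determines a pair by the recursion
\[
(\delta_e,\eps_e)\coloneqq
\begin{cases}
(\sigma_e,\ 1)& e\text{ hard},\\
(\delta_{D(e)}+|\sigma_e|,\ \operatorname{sgn}\sigma_e)& e\text{ soft},
\end{cases}
\]
and it is \emph{good} if this pair is.
\fin
\end{defi}

\noindent
We think of $\delta_e$ as the time of the collision $e$, so that $\tp(B)$ consists of the last collisions in $B$.

\begin{defi}
Let $\cB$ be admissible.
The \emph{type} $[\sigma]$ of a timing consists of the signs $\eps_e$ and the sets $\tp(B)$ for $B\in\cB$.
We write $[\sigma]\le[\sigma']$ if $\eps'_e\in\{0,\eps_e\}$ for all $e$ and $\tp_\sigma(B)\subset\tp_{\sigma'}(B)$ for all $B\in\cB$.
The \emph{generalized constrainahedron} $C(E,\cB)$ is the poset of types of good timings.
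\fin
\end{defi}

Good timings come from actual degenerations.
We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{lem}\label{curve}
If $\sigma$ is good, there are $x(T)\in U$, for large $T$, such that $r_e(x(T))\asymp T^{\delta_e}$ for all $e$, and $\eps_e\,e(x(T))\asymp T^{\delta_e}$ whenever $\eps_e\ne0$.
\end{lem}

\begin{proof}
Set $x(T)\coloneqq\sum T^\lambda x_\lambda$, summing over the values $\lambda$ of $\delta$.
By \eqref{eq:good}, we have $e(x(T))=O(T^{\delta_e})$ for all $e$, and the second estimate holds.
The first follows by induction on the level, since $\delta_e\ge\delta_{D(e)}$, with equality if $\eps_e=0$.
\end{proof}

\subsection{Marked grids}

A \emph{marked grid} $\Gamma$ consists of $m\ge1$ vertical lines, $n\ge0$ horizontal lines, and finitely many marked points, each on exactly one line.
Let $V$ be the vector space of positions of the lines, and of the points along their lines, modulo translation.
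We assume $V\neq0$, and let $E$ consist of the following forms, the hard ones being positive on $\Gamma$.
\begin{itemize}
\item Level 1: the \emph{gaps} between consecutive parallel lines. These are hard.
\item Level 2: the distance $pL$ from a marked point $p$ to the nearest perpendicular line $L$ on either side, when there is one. These are hard.
\item Level 2: the difference $pq$ of the positions of two marked points that lie on equal or parallel lines and are not separated by a perpendicular line. Here $D(pq)$ is the set of gaps between the lines of $p$ and $q$.
\end{itemize}

An \emph{object} is a line, a marked point, or a crossing point.
A \emph{cluster} is a set $A$ of objects that either contains a point or consists of parallel lines.
Take two objects of $A$ and a coordinate that is constant on each of them.
The difference of its values is, up to sign, either a form $pq$ or else the sum of the gaps and distances $pL$ between the two objects.
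Let $B(A)$ be the set of all forms that occur in this way.
On $U$, the function $r_{B(A)}$ agrees up to bounded factors with the side of the smallest axis-parallel square meeting every object of $A$.

Let $\cB_\Gamma$ consist of the nonempty sets $G\subset B(A)$ for which $r_{B(A)}/r_G$ is bounded on $U$, as $A$ ranges over the clusters.
For a good timing, Lemma~\ref{curve} gives $\tp(G)=G\cap\tp(B(A))$.
Hence only the brackets $B(A)$ matter for good types and their order.

\begin{lem}
The family $\cB_\Gamma$ is admissible.
\end{lem}

\begin{proof}
Call a nonempty set $H$ of level-2 forms \emph{linked} if it is connected under the relation of sharing a marked point.
Its marked points then lie in a single strip cut out by the perpendicular lines.
If this strip has two bounding lines, let $g_H$ be their gap.
Let $\cG$ consist of the single gaps, the linked sets $H$, and the sets $H\cup\{g_H\}$.
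{\sc (Truncation)} and {\sc (Union)} are immediate.

The forms are the edges of a graph on the lines and marked points, and the circuits are its cycles.
A cycle stays in one closed strip.
If it uses the gap, or visits at most one bounding line, then its level-2 forms are linked.
Otherwise the gap is a chord.
This gives {\sc (Circuits)}.

A linked set $H$ is a bracket: take for $A$ the objects occurring in its forms, and use the triangle inequality.
For $H\cup\{g_H\}$, add both bounding lines to $A$; they are within distance $g_H$ of each point of the strip.
Single gaps and the sets $D(pq)$ come from clusters of parallel lines.
\end{proof}

We write $C(\Gamma)\coloneqq C(E,\cB_\Gamma)$.
Its two extreme cases are known posets.

\begin{theo}\label{special}
If $\Gamma$ has no marked points and $n\ge1$, then $C(\Gamma)\cong C(m,n)$.
If $\Gamma$ has no horizontal lines and has $n_i$ points on its $i$-th line, with $\mathbf n=(n_i)\ne0$, then $C(\Gamma)$ is the 2-associahedron $W_{\mathbf n}$.
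\end{theo}

\begin{proof}[Proof of the first statement]
Here $E$ is a basis of hard forms, so every timing is good.
The brackets are the nonempty unions $I\cup J$ of an interval of gaps in each direction.
By Lemma~\ref{faces} below, $C(\Gamma)$ is the face poset of the Minkowski sum of the coordinate simplices on these brackets.

The vertex of this sum that maximizes a generic $\sigma$ has $e$-th coordinate $\#\{B\mid\tp(B)=\{e\}\}$.
To choose such a $B$, we choose the two ends of an interval in which $e$ is last, and a possibly empty interval of earlier perpendicular gaps.
The three numbers of choices are the two weights and the thickness of \cite[\S4]{BP}, for the vertex of $C(m,n)$ of which $\sigma$ is a linear extension.
So the Minkowski sum is the polytope of \cite[\S4]{BP}, whose face poset is $C(m,n)$.
\end{proof}

\subsection{Associated 2-bracketings}
\label{ss:2br}

Suppose now that there are no horizontal lines.
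We restate the bracketing model of $W_{\mathbf n}$ from \cite[\S3]{Bo1}.
A \emph{1-bracket} is a nonempty set $I$ of consecutive lines.
A \emph{2-bracket over $I$} consists of $I$ and a nonempty set of marked points on these lines, consecutive along each line.
Two 2-brackets are \emph{disjoint} if they share no point.
A \emph{2-bracketing} is a collection of 1-brackets and of 2-brackets over them, with a partial order on the 2-brackets over each $I$, subject to the following conditions.
\begin{enumerate}
\item[(W1)] Two 1-brackets sharing a line are nested, as are two 2-brackets sharing a point. The largest 1- and 2-brackets occur, as does each single line, and each single point over its own line.
\item[(W2)] The 2-brackets over $I$ cover the points on $I$, and each non-minimal one is covered by smaller ones over $I$.
\item[(W3)] Distinct 2-brackets over $I$ are comparable exactly when they are disjoint. The points of a line are ordered by height. If $A_1<A_2$, and $A_1'\subset A_1$ and $A_2'\subset A_2$ lie over a common 1-bracket, then $A_1'<A_2'$.
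\end{enumerate}
The poset $W_{\mathbf n}$ consists of the 2-bracketings, under reverse inclusion respecting the partial orders.

\begin{proof}[Proof of the second statement of Theorem~\ref{special}]
\emph{From timings to 2-bracketings.}
Let $\sigma$ be good, and put $\delta(a,b)\coloneqq\delta_{B(\{a,b\})}$.
Along the curve of Lemma~\ref{curve}, the distance between the objects $a$ and $b$ has order $T^{\delta(a,b)}$.
The \emph{1-ball} of radius $\lambda$ about a line $a$ is the set of lines $b$ with $\delta(a,b)\le\lambda$.
The \emph{2-ball} about a point $a$ is the set of all objects $b$ with $\delta(a,b)\le\lambda$.
These are 1- and 2-brackets.

By the triangle inequality, every line of a 1-ball and every point of a 2-ball is a center of it.
This gives (W1).
For a 1-ball $I$, the 2-balls of radius $\delta_{B(I)}$ about the points on $I$ lie over $I$ and partition those points.
Every 2-ball over $I$ is a union of them, which gives (W2).
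The distance between two disjoint 2-balls over $I$ has larger order than their sizes, so for large $T$ one lies entirely above the other.
Ordering by height gives (W3).
We call this 2-bracketing $Br(\sigma)$.
Note that $\eps_{pq}\ne0$ exactly when $p$ and $q$ lie in disjoint 2-balls over a common 1-ball, and that $\eps_{pq}$ then records the order of those balls.

\emph{Comparison of the orders.}
Let $A$ be a cluster.
Without changing $B(A)$, we may assume that $A$ contains the lines of its points and that its lines are consecutive.
A form $e\in B(A)$ lies outside $\tp(B(A))$ if and only if the two objects defining $e$ lie either in a 1-ball that misses a line of $A$, or in a 2-ball that contains a point of $A$ but not all of $A$.
Indeed, the radius $\lambda$ of such a ball satisfies $\delta_e\le\lambda<\delta_{B(A)}$.
Conversely, suppose $\delta_e<\delta_{B(A)}$, and use the radius $\delta_e$.
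If $e=pq$, take the ball about $p$.
If $e$ is a gap, take the 1-ball containing it, unless this contains every line of $A$; in that case take the ball about any point of $A$.
Consequently, if every $\sigma'$-ball is a $\sigma$-ball, then $\tp_\sigma(B(A))\subset\tp_{\sigma'}(B(A))$ for all $A$.

Now assume these inclusions, and let $A$ be a $\sigma'$-ball.
Let $c\notin A$ be an object, required to be a line if $A$ is a 1-ball.
Then $\tp_{\sigma'}(B(A\cup\{c\}))$ misses $B(A)$, and hence so does $\tp_\sigma(B(A\cup\{c\}))$.
Thus $A$ is a $\sigma$-ball of radius $\delta_{B(A)}$.
Together with the description of the signs, this shows that $[\sigma]\le[\sigma']$ if and only if $Br(\sigma)\le Br(\sigma')$.

\emph{Surjectivity.}
Fix a 2-bracketing.
Give a 1-bracket $I$ the radius $|I|$.
Give a 2-bracket over $I$ with $s$ points the radius $|I|$ if it is minimal over $I$, and $|I|+s/(1+\sum n_i)$ otherwise.
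Let $\delta_e$ be the radius of the smallest 1-bracket (for a gap) or 2-bracket (for $e=pq$) containing the two objects of $e$.
For $e=pq$, let $I$ be the smallest 1-bracket containing the lines of $p$ and $q$, and consider the minimal 2-brackets over $I$ through $p$ and through $q$.
If they coincide, then $\delta_e=|I|$, and we put $\eps_e=0$.
Otherwise $\delta_e>|I|$, and we let $\eps_e$ record their order.
Since $\delta_{D(e)}=|I|$ for soft $e$, the pair $(\delta,\eps)$ comes from a timing $\sigma$.

The 2-brackets through a point $p$ form a chain with strictly increasing radii.
By (W2), this chain contains a 2-bracket of radius $|I|$ over each $I$ containing the line of $p$.
So the balls defined by $\delta$ are exactly the given brackets.

To construct $x_\lambda$, set the gaps with $\delta_e=\lambda$ equal to 1 and the others to 0.
The 2-balls of radius slightly less than $\lambda$ over a fixed 1-ball are disjoint, hence totally ordered.
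Let the height of a point be the position of its ball in this order.
If $\delta_{pq}<\lambda$, then $p$ and $q$ have equal heights.
If $\delta_{pq}=\lambda$ and $\eps_{pq}\ne0$, then their balls are disjoint and lie over the same 1-ball, and (W3) gives the sign required in \eqref{eq:good}.
Thus $\sigma$ is good, and by (W3) the partial orders of $Br(\sigma)$ are the given ones.
\end{proof}

\section{Goodness is detected by circuits}
\label{sec:circuits}

From now on we fix a collision system, an admissible family $\cB$, and a frame $\cG\subset\cB$.
We first show that goodness depends only on the type.
This will let us reschedule the collisions of a good timing in a way suited to \S\ref{sec:polytope}.

Say that $(\delta,\eps)$ \emph{violates} a relation $\alpha$ if $\alpha_e\eps_e>0$ for every $e\in\tp(\operatorname{supp}\alpha)$.
It violates a circuit if it violates one of the relations with that support.

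\begin{lem}\label{criterion}
A good pair violates no relation.
A pair that is not good violates a chordless circuit.
\end{lem}

\begin{proof}
For the first claim, evaluate the relation at $x_\lambda$ with $\lambda=\delta_{\operatorname{supp}\alpha}$.

Suppose that \eqref{eq:good} has no solution for some $\lambda$, and put $S\coloneqq\{e\mid\delta_e=\lambda,\ \eps_e\neq0\}$.
By the Farkas lemma, there is a relation supported in $S\cup\{e\mid\delta_e<\lambda\}$ for which the numbers $\alpha_e\eps_e$, $e\in S$, are nonnegative and not all zero.
Every relation is a sum of circuit relations whose nonzero entries agree with it in sign \cite[Lecture 6]{Zi}.
One of these meets $S$, and is therefore violated.

Take a violated circuit $Z$ of least size, with violated relation $\alpha$, and suppose that it has a chord $g$.
Eliminating $g$ from the relations of $Z'\cup\{g\}$ and $Z''\cup\{g\}$ gives a relation on $Z$.
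So after scaling them, we have
\begin{equation}\label{eq:chord}
\alpha=\alpha'+\alpha'',\qquad \alpha'_g=-\alpha''_g\ne0 .
\end{equation}
Recall that $\eps_g=1$.
If $\delta_g\ge\delta_Z$, the summand with positive coefficient at $g$ is violated.
If $\delta_g<\delta_Z$, any summand whose support meets $\tp(Z)$ is violated.
Both conclusions contradict the minimality of $Z$.
\end{proof}

Next, define the \emph{weight} $\omega(B)\coloneqq\sum_{e\in B}(|E|+1)^{k-\ell(e)}$.
It is an integer.
A single form outweighs all forms of higher level together, so
\begin{equation}\label{eq:weight}
A_{\le j}\subsetneq B_{\le j}\text{ for some }j\quad\Longrightarrow\quad\omega(A)<\omega(B).
\end{equation}

\begin{defi}
Fix a timing.
For $e\in E$, let $G(e)$ be the union of all $B\in\cG$ with $e\in\tp(B)$ and $\ell(B)=\ell(e)$.
By {\sc (Union)}, it is the largest such $B$.
The \emph{core} of $e$ is $G(e)_{\le i}$, where $i$ is the lowest level occurring in $\tp(G(e))$.
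An \emph{event} is a maximal set $K$ of forms having the same core.
We denote this core by $G_K$, and put $K^\circ\coloneqq\tp(G_K)$ and $\omega_K\coloneqq\omega(G_K)$.
\fin
\end{defi}

\noindent
Thus $G_K\in\cG$, all forms of $K^\circ$ have level $\ell(G_K)$, and $\delta_e=\delta_{G_K}$ for $e\in K$.

\begin{lem}\label{events}
For each $B\in\cG$, the set $\tp(B)$ lies in a single event $K$. Moreover:
\begin{enumerate}
\item[(a)] Every $f\in B\setminus\tp(B)$ lies in an event $K'$ with $\omega_{K'}<\omega_K$.
\item[(b)] Either $\omega(B)<\omega_K$, or $B=G_K$, or $\tp(B)$ contains a form of level less than $\ell(B)$.
\item[(c)] We have $K^\circ\subset K$, and $\omega(G(e))>\omega_K$ for every $e\in K\setminus K^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
By {\sc (Truncation)}, $e\in\tp(B)$ implies $B_{\le\ell(e)}\subset G(e)$.
By {\sc (Union)}, $f\in B$ implies $B\cup G(f)\in\cG$.
Applying both facts to $B=G(e)$, we find that $G(f)=G(e)_{\le\ell(f)}$ for every $f\in\tp(G(e))$.
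So all these $f$ have the same core as $e$, and in particular $K^\circ\subset K$ for every event.
For general $B$, choose $e\in\tp(B)$ of highest level.
Then $\tp(B)\subset\tp(G(e))$, which proves the first claim.
With $i\coloneqq\ell(G_K)\le\ell(e)$, we also get
\begin{equation}\label{eq:core}
B_{\le i}\subset G(e)_{\le i}=G_K .
\end{equation}

For (a), apply \eqref{eq:core} to $B\cup G(f)$, which has the same top as $B$.
This gives $G(f)_{\le i}\subset G_K$, and the inclusion is strict because $\delta_f<\delta_{G_K}$.
Hence $\omega_{K'}\le\omega(G(f))<\omega_K$ by \eqref{eq:weight}.

For (b), if \eqref{eq:core} is strict, then $\omega(B)<\omega_K$.
If it is an equality and $B\ne G_K$, then $\ell(B)>i$ and $K^\circ\subset\tp(B)$.

For (c), the inclusion $G_K\subset G(e)$ is strict when $e\notin K^\circ$.
\end{proof}

\begin{lem}\label{witness}
For each event $K$ of a good timing, there is $x^K\in V$ such that $\eps_e\,e(x^K)>0$ for all $e\in K$ with $\eps_e\ne0$, and $e(x^K)=0$ for all $e$ in events $K'\ne K$ with $\omega_{K'}\le\omega_K$.
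\end{lem}

\begin{proof}
Let $\delta'$ equal $\omega_K+\frac12$ on $K$, and $\omega_{K'}$ on each other event $K'$.
By Lemma~\ref{events}, every member of $\cG$ has the same top for $\delta'$ as for $\delta$.
So $(\delta',\eps)$ is good by Lemma~\ref{criterion}.
Now use \eqref{eq:good} with $\lambda=\omega_K+\frac12$.
\end{proof}

\section{A polytopal realization of \texorpdfstring{$C(E,\cB)$}{C(E,B)}}
\label{sec:polytope}

We build a polytope whose faces are indexed by all types, and then slice it so that only the good ones remain.
Let $(\one_e)$ be the standard basis of $\bR^E$.

\begin{defi}
Define polytopes in $\bR^E$ recursively by
\[
Q_e\coloneqq\begin{cases}\{\one_e\}& e\text{ hard},\\ [-\one_e,\one_e]+Q_{D(e)}& e\text{ soft},\end{cases}
\qquad Q_B\coloneqq\conv\bigcup_{e\in B}Q_e .
\]
Given positive integers $M$ and $N$, put $c_B\coloneqq M^{\omega(B)}N^{-\ell(B)}$ for $B\in\cG$, and $c_B\coloneqq N^{-k-1}$ for $B\in\cB\setminus\cG$.
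Let $\Lambda$ be the diagonal matrix with entries $N^{\ell(e)}$, and set
\[
Q\coloneqq\sum_{B\in\cB}c_BQ_B,\qquad P\coloneqq V\cap\Lambda Q .
\]
\fin
\end{defi}

\begin{eg}
Take one horizontal line and two vertical lines, each of the latter carrying a point above the former.
The forms are the gap $g$, the heights $h_1,h_2$, and the soft form $e=h_1-h_2$.
The singletons and $\{h_1,h_2,e\}$ make up a frame.
As $N\to\infty$, the polygon $P$ tends to the pentagon on which $g$ is constant and
\[
h_i\ge M,\qquad 2h_i\le M^3+3M,\qquad h_1+h_2\le M^3+2M .
\]
Two of its edges correspond to a point reaching the horizontal line.
The other three correspond to the vertical lines colliding with $h_1>h_2$, $h_1<h_2$, or $h_1=h_2$.
For finite $N$, the brackets $\{g,h_1\}$ and $\{g,h_2\}$ contribute two more short edges.
So $P$ is a heptagon, whereas two-dimensional constrainahedra have at most six sides.
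\fin
\end{eg}

\begin{theo}\label{main}
If $M$ is sufficiently large, and $N$ is sufficiently large in terms of $M$, then $P$ is a rational polytope whose face poset is isomorphic to $C(E,\cB)$.
\end{theo}

\begin{proof}
Intersection with $V$ is an isomorphism from the poset of those faces of $\Lambda Q$ whose relative interior meets $V$ to the face poset of $P$.
Lemmas~\ref{faces} and~\ref{section} identify the former poset with $C(E,\cB)$.
\end{proof}

It remains to prove these lemmas.
A superscript $\sigma$ on a polytope denotes the face on which $\langle\sigma,\cdot\rangle$ is largest.

\begin{lem}\label{faces}
For any positive coefficients $c_B$, we have $Q^\sigma\subset Q^{\sigma'}$ if and only if $[\sigma]\le[\sigma']$.
\end{lem}

\begin{proof}
The maximum of $\langle\sigma,\cdot\rangle$ on $Q_B$ is $\delta_B$.
Let $J_e=J_e(\sigma)$ be $\{\eps_e\one_e\}$ if $\eps_e\ne0$, and $[-\one_e,\one_e]$ otherwise.
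With $Q_\emptyset\coloneqq\{0\}$, we have
\begin{equation}\label{eq:faces}
Q_e^\sigma=J_e+Q_{D(e)}^\sigma,\qquad
Q_B^\sigma=\conv\bigcup_{e\in\tp(B)}Q_e^\sigma,\qquad
Q^\sigma=\sum_Bc_BQ_B^\sigma .
\end{equation}
Every nonempty $D(e)$ is a bracket, so induction on the level proves the ``if'' direction.

Conversely, an inclusion between faces of a Minkowski sum forces the corresponding inclusion in each summand.
The summand $Q_e$ gives $J_e(\sigma)\subset J_e(\sigma')$, which is the condition on signs.
If $e\in\tp_\sigma(B)$, then $Q_e^\sigma\subset Q_B^{\sigma'}$, and hence $e\in\tp_{\sigma'}(B)$.
\end{proof}

Fix $\sigma$.
For $B\in\cG$, let $R_B$ be obtained from $Q_B^\sigma$ by setting all coordinates of level less than $\ell(B)$ to zero.
By \eqref{eq:faces}, $R_B$ is the convex hull of
\begin{itemize}
\item the sets $J_e$ with $e\in\tp(B)$ and $\ell(e)=\ell(B)$, and
\item the origin, if $\tp(B)$ contains a form of level less than $\ell(B)$.
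\end{itemize}
For fixed $M$, our choice of coefficients gives convergence in the Hausdorff metric:
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\Lambda Q^\sigma=R(\sigma)\coloneqq\sum_{B\in\cG}M^{\omega(B)}R_B .
\end{equation}

\begin{lem}\label{miss}
If $\sigma$ is not good and $M$ is large, then $R(\sigma)$ does not meet $V$.
\end{lem}

\begin{proof}
By Lemma~\ref{criterion}, $\sigma$ violates a relation $\alpha$ whose support $Z$ belongs to $\cG$.
Let $j$ be the lowest level in $\tp(Z)$, and put
\[
B\coloneqq\Bigl(Z\cup\bigcup_{f\in Z\setminus\tp(Z)}G(f)\Bigr)_{\le j}\in\cG .
\]
Then $\tp(B)$ consists of the forms of level $j$ in $\tp(Z)$.
So $R_B$ is the simplex with vertices $\eps_e\one_e$ for $e\in\tp(B)$.

Let $u\in R(\sigma)$.
Each summand of \eqref{eq:limit} contributes a nonnegative amount to $\sum_{e\in\tp(Z)}\alpha_eu_e$, and the summand $B$ contributes at least $M^{\omega(B)}\min_{e\in Z}|\alpha_e|$.
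For $f\in Z\setminus\tp(Z)$, only subsets of $G(f)$ contribute to $u_f$.
Since $G(f)_{\le j}\subsetneq B$, \eqref{eq:weight} gives $|u_f|\le|\cG|M^{\omega(B)-1}$.
Therefore $\sum\alpha_eu_e>0$ for large $M$, and $u\notin V$.
\end{proof}

\begin{lem}\label{meet}
If $\sigma$ is good and $M$ is large, then $R(\sigma)$ meets $V+z$ for every $z\in[-1,1]^E$.
\end{lem}

\begin{proof}
Implied constants will not depend on $M$ or $z$.
By Lemma~\ref{events}, $R(\sigma)$ is the product over all events $K$ of the polytopes
\[
R(K)\coloneqq\sum_{B\in\cG,\ \tp(B)\subset K}M^{\omega(B)}R_B\subset\bR^K .
\]

Fix $K$, and put $s\coloneqq M^{\omega_K}$.
Choose a point in each summand with $\omega(B)<\omega_K$, and let $b_K=O(s/M)$ be the sum of these points.
The summand $G_K$ equals $s\conv\bigcup_{e\in K^\circ}J_e$.
Every remaining summand contains the origin, by Lemma~\ref{events}(b).
By Lemma~\ref{events}(c), these include $G(e)$ for each $e\in K\setminus K^\circ$; its coefficient is at least $Ms$, and $J_e\subset R_{G(e)}$.
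Call $K$ \emph{rigid} if $\eps$ has no zero on $K^\circ$.
We conclude that $b_K+v\in R(K)$ whenever $v\in\bR^K$ satisfies:
\begin{enumerate}
\item[(i)] $\eps_ev_e\ge0$ for all $e\in K$;
\item[(ii)] $|v_e|\le Ms/|E|$ for all $e\in K\setminus K^\circ$;
\item[(iii)] $\sum_{e\in K^\circ}|v_e|\le s$, with equality if $K$ is rigid.
\end{enumerate}

Scale the vectors of Lemma~\ref{witness} so that $\sum_{e\in K^\circ}|e(x^K)|$ equals 1 if $K$ is rigid, and is at most $\frac12$ otherwise.
We seek $x=\sum_Kt_Kx^K$ such that $v\coloneqq(x+z)|_K-b_K$ satisfies (i)--(iii) for every $K$.
We choose the numbers $t_K=O(M^{\omega_K})$ in order of increasing weight.

If $K'\ne K$ and $\omega_{K'}\ge\omega_K$, then $x^{K'}$ vanishes on $K$.
Hence $v=t_Kx^K|_K+w$, where $w$ has already been determined.
Moreover $w=O(s/M)$, since $\omega_K\ge1$.
Put $t_K\coloneqq s-\sum_{e\in K^\circ}\eps_ew_e$ if $K$ is rigid, and $t_K\coloneqq s$ otherwise.
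Then
\[
v=s\bigl(x^K|_K+O(1/M)\bigr).
\]
For large $M$ this implies (i) and (ii), and also (iii) if $K$ is not rigid.
If $K$ is rigid, then (i) and the choice of $t_K$ give $\sum_{K^\circ}|v_e|=\sum_{K^\circ}\eps_ev_e=s$.
Thus $x+z\in R(\sigma)$.
\end{proof}

\begin{lem}\label{section}
For $M$ and $N$ as in Theorem~\ref{main}, the subspace $V$ meets the relative interior of $\Lambda Q^\sigma$ if $\sigma$ is good, and misses $\Lambda Q^\sigma$ otherwise.
\end{lem}

\begin{proof}
Both $R(\sigma)$ and the goodness of $\sigma$ depend only on $[\sigma]$, and there are finitely many types.
So one $M$ serves in Lemmas~\ref{miss} and~\ref{meet} for all $\sigma$.
The image of $R(\sigma)$ in $\bR^E/V$ then contains the origin in its interior if $\sigma$ is good, and avoids the origin otherwise.
Both conditions on a compact convex set are open in the Hausdorff metric.
By \eqref{eq:limit}, they hold for $\Lambda Q^\sigma$ when $N$ is large.
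Finally, a linear map takes the relative interior of a polytope onto the relative interior of its image.
\end{proof}

\noindent
Theorem~\ref{main} is now proved.

\section{The compactified configuration space is a polytope}
\label{sec:top}

For $B\subset E$, let $\overline B$ be the smallest superset of $B$ that contains $D(e)$ whenever it contains $e$.

\begin{defi}
The \emph{shape} of a bracket $B$ at $x\in U$ is the vector $\bigl(e(x)/r_B(x)\bigr)_{e\in\overline B}$.
Let $X$ be the closure of the image of $U$ in $\prod_{B\in\cB}[-1,1]^{\overline B}$ under all the shapes.
The ratios $e/r_e$ and $r_e/r_B$, for $e\in B\in\cB$, extend continuously to $X$.
The \emph{type} of a point of $X$ is given by $\tp(B)\coloneqq\{e\in B\mid r_e/r_B>0\}$, with $\eps_e\coloneqq e/r_e$ if this ratio is $\pm1$ and $\eps_e\coloneqq0$ otherwise.
\fin
\end{defi}

\begin{theo}\label{homeo}
The types occurring in $X$ are exactly the elements of $C(E,\cB)$.
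There is a homeomorphism $X\to P$ that takes the points of each type onto the relative interior of the corresponding face.
\end{theo}

\noindent
If $E$ is a bracket, as it is for marked grids, then $X$ compactifies $U/\bR_{>0}$, and so $\dim P=d-1$.

We use the following standard properties of the nonnegative part $Y_Q$ of the toric variety of a rational polytope $Q\subset\bR^E$; see \cite[\S\S1.4, 3.1, 4.1, 4.2]{Fu}.
\begin{enumerate}
\item[(T1)] $Y_Q$ has a stratum $\bR^E/\spn\tau$ for each cone $\tau$ of the normal fan. The moment map is a homeomorphism $Y_Q\to Q$ taking strata to open faces.
\item[(T2)] A sequence in $\bR^E$ converges in $Y_Q$ to the class of $\sigma'$ in $\bR^E/\spn\tau$ exactly when it can be written as $\theta_\nu+\sigma'_\nu$, where $\sigma'_\nu\to\sigma'$, $\theta_\nu\in\spn\tau$, and $\phi(\theta_\nu)\to\infty$ for every linear $\phi$ that is nonnegative and not identically zero on $\tau$.
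\item[(T3)] A rational linear map that sends each cone of a subfan into a normal cone of another rational polytope $Q'$ induces a continuous map from the union of the corresponding strata to $Y_{Q'}$.
\item[(T4)] Suppose that $Q=\sum c_BQ_B$, where $Q_B$ is the Newton polytope of a Laurent polynomial $f_B$ in the $\exp\sigma_e$ with positive coefficients. Then the ratios of the terms of $f_B$ to $f_B$, for all $B$, extend to an embedding of $Y_Q$.
\end{enumerate}

For a timing $\theta$, let $\Omega_\theta\subset\bR^E$ be the convex set on which $\eps_eu_e>0$ whenever $\eps_e\ne0$.
Here signs and tops are those of $\theta$.
Define functions on $\Omega_\theta$ recursively by $\rho_e\coloneqq\sum_{f\in\tp(D(e))}r_f^\theta$ and
\[
(r_e^\theta,\ \psi_e^\theta)\coloneqq
\begin{cases}
\bigl(u_e,\ \log u_e\bigr)& e\text{ hard},\\
\bigl(|u_e|,\ \eps_e\log(2|u_e|/\rho_e)\bigr)& e\text{ soft},\ \eps_e\ne0,\\
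\bigl(\sqrt{u_e^2+\rho_e^2},\ \arsinh(u_e/\rho_e)\bigr)& \eps_e=0 .
\end{cases}
\]
The \emph{initial form} of a relation $\alpha$ with support $Z$ is $\sum_{e\in\tp(Z)}\alpha_eu_e$.
Let $V_\theta\subset\bR^E$ be the common kernel of the initial forms of the chordless circuits.

\begin{lem}\label{strata}
The space $X$ is naturally identified with the closure of $\psi^0(U)$ in $Y_Q$.
Suppose that $\xi\in X$ lies in the stratum of $\tau$, and that $\theta$ is in the relative interior of $\tau$.
Then $\xi$ has type $[\theta]$, the timing $\theta$ is good, and every representative $\sigma'\in\bR^E$ of $\xi$ lies in $\psi^\theta(\Omega_\theta\cap V_\theta)$.
\end{lem}

\begin{proof}
The functions $r^0_e$ extend the sizes $r_e$ from $U$ to $\Omega_0$.
The map $u\mapsto\sigma=\psi^0(u)$ is a bijection $\Omega_0\to\bR^E$, with inverse given by
\begin{equation}\label{eq:param}
u_e=r_e=\exp\sigma_e\quad(e\text{ hard}),\qquad
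u_e=r_{D(e)}\sinh\sigma_e,\quad r_e=r_{D(e)}\cosh\sigma_e\quad(e\text{ soft}).
\end{equation}
So $r_B$ is a Laurent polynomial with positive coefficients and Newton polytope $Q_B$.
Its terms are indexed by chains $e_0\in B$, $e_1\in D(e_0),\dots$ ending in a hard form, with a sign at each soft form.
The ratio of such a term to $r_B$ is the product of the factors
\[
\frac{r_{e_0}}{r_B},\qquad\frac{r_{e_i}\pm u_{e_i}}{2r_{e_i}},\qquad\frac{r_{e_{i+1}}}{r_{D(e_i)}} .
\]
These are continuous functions of the shapes of the brackets $B$, $\{e_i\}$, and $D(e_i)$.
Conversely, each factor is a sum of ratios as in (T4), and the shapes are continuous functions of the factors, because $r_{D(e)}/r_e=\sqrt{1-(u_e/r_e)^2}$.
The first claim now follows from (T4).

Choose $x_\nu\in U$ converging to $\xi$, and write $\psi^0(x_\nu)=\theta_\nu+\sigma'_\nu$ as in (T2).
For large $\nu$, the timing $\theta_\nu$ lies in the relative interior of $\tau$, and so has type $[\theta]$.
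The functions $\delta_B-\delta_f$ for $f\in B\setminus\tp(B)$, and $|\sigma_e|$ for soft $e$ with $\eps_e\ne0$, are linear on $\tau$ and tend to infinity along $\theta_\nu$.
Induction on the level in \eqref{eq:param} therefore gives
\[
\exp(-\delta_e(\theta_\nu))\cdot\bigl(e(x_\nu),\,r_e(x_\nu)\bigr)\longrightarrow\bigl(u_e,\,r_e^\theta(u)\bigr),
\]
where $u_e$ equals $\exp\sigma'_e$, $\frac12\eps_e\rho_e\exp(\eps_e\sigma'_e)$, or $\rho_e\sinh\sigma'_e$ in the three respective cases.
Thus $u\in\Omega_\theta$, $\psi^\theta(u)=\sigma'$, and $\xi$ has type $[\theta]$.

Evaluate the relation of a chordless circuit $Z$ at $x_\nu$, divide by $\exp\delta_Z(\theta_\nu)$, and pass to the limit.
This shows that $u\in V_\theta$.
Since $u\in\Omega_\theta$, no chordless circuit is violated, and $\theta$ is good by Lemma~\ref{criterion}.
\end{proof}

Let $\pi\colon\bR^E\to V^*$ be the transpose of $\Lambda^{-1}|_V$, so that $\pi(\sigma)=\sum_eN^{-\ell(e)}\sigma_e\,e$.

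\begin{lem}\label{injective}
If $N$ is large and $\theta$ is good, then $\pi\circ\psi^\theta$ is injective on $\Omega_\theta\cap V_\theta$.
\end{lem}

\begin{proof}
We first identify $V_\theta$.
Let $(p_J)$ be the Pl\"ucker coordinates of $V\subset\bR^E$, and put $W\coloneqq\lim_{T\to\infty}\operatorname{diag}(T^{-\delta_e})V$.
Then $W$ has Pl\"ucker coordinates $q_J=p_J$ for the bases $J\subset E$ that minimize $\sum_{e\in J}\delta_e$, and $q_J=0$ otherwise.
All initial forms vanish on $W$.
For a minimizing $J$, each $e\notin J$ lies in the top of the circuit contained in $J\cup\{e\}$.
The initial forms of these $|E|-d$ circuits are thus independent, and they cut out $W$.

If a circuit $Z$ has a chord $g$, then $\delta_g\le\delta_Z$, since otherwise a summand of \eqref{eq:chord} would be violated.
So the initial form of $\alpha$ is that of $\alpha'$, that of $\alpha''$, or their sum.
By induction on $|Z|$, the chordless circuits already cut out $W$.
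Hence $V_\theta=W$.

We now drop the superscript $\theta$, and write $\partial_f$ for $\partial/\partial u_f$.
We have $\partial_f\psi_f=1/r_f$ and $|\partial_f\log r_f|\le1/r_f$.
For soft $e\ne f$, both $|\partial_f\psi_e|$ and $|\partial_f\log r_e|$ are at most
\[
|\partial_f\log\rho_e|\le\max_{g\in D(e)}|\partial_f\log r_g| .
\]
By induction on the level, $|\partial_f\psi_e|\le1/r_f=\partial_f\psi_f$ for all $e$ and $f$.

Given $u,u'\in\Omega_\theta\cap V_\theta$, average the Jacobian of $\psi$ over the segment joining them.
This gives
\[
\psi(u')-\psi(u)=L\operatorname{diag}(\mu)\,(u'-u),
\]
where $\mu_f>0$, $L_{ff}=1$, $|L_{ef}|\le1$, and $L_{ef}=0$ unless $e=f$ or $\ell(f)<\ell(e)$.
Write $a_J\coloneqq\prod_{e\in J}N^{-\ell(e)}$ and $\mu_J\coloneqq\prod_{e\in J}\mu_e$.
By the Cauchy--Binet formula, the map $\pi L\operatorname{diag}(\mu)\colon W\to V^*$ has determinant
\[
\sum_J\mu_J\,a_J\,q_J\sum_Ip_I\,\frac{a_I}{a_J}\det L_{IJ}.
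\]
Here $\det L_{JJ}=1$.
If $I\ne J$ and $\det L_{IJ}\neq0$, then $I$ has larger total level than $J$, so $a_I/a_J\le1/N$.
The inner sum is therefore $p_J+O(1/N)$, with a constant depending only on $E$.
Since $q_J\in\{0,p_J\}$ and some $q_J$ is nonzero, the determinant is positive for large $N$.
So $\pi\psi(u')=\pi\psi(u)$ forces $u'=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homeo}]
We may enlarge $N$, since polytopes with isomorphic face posets are homeomorphic face by face.
By Lemma~\ref{section}, the normal cones of $Q$ with good type are those of the faces meeting $\Lambda^{-1}V$, so they form a subfan.
By the Farkas lemma, the normal cone of $P$ at $x$ is the image under $\pi$ of the normal cone of $Q$ at $\Lambda^{-1}x$.
Thus $\pi$ maps each good cone onto the normal cone of the corresponding face of $P$.
By Lemma~\ref{strata} and (T3), it induces a continuous map $\Phi\colon X\to Y_P$, which sends the points of each type into the stratum of the corresponding face.

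Two points with the same image lie in the same stratum $\bR^E/\spn\tau$.
After translating by $\spn\tau$, they have representatives with the same image under $\pi$.
By Lemmas~\ref{strata} and~\ref{injective} these coincide, so $\Phi$ is injective.

For $\theta=0$ we have $\Omega_0\cap V_0=U$.
By invariance of domain, $\pi\psi^0(U)$ is open in $V^*$, so its image in the dense stratum of $Y_P$ is open.
By Lemma~\ref{strata}, this image is the intersection of the dense stratum with the compact set $\Phi(X)$, so it is also closed there.
Hence $\Phi(X)$ contains the dense stratum, and $\Phi$ is surjective.
A continuous bijection between compact Hausdorff spaces is a homeomorphism, and (T1) completes the proof.
\end{proof}

\section{Relation to other realizations}
\label{sec:comparison}

If $E$ is a basis of hard forms, then no slicing takes place, and any positive coefficients will do.
The polytope $Q$ is then a Minkowski sum of simplices, as in \cite{FS,Po}.
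For an unmarked grid and $c_B=1$, it is the polytope of \cite{BP}.
Minkowski decompositions of constrainahedra also appear in \cite{CP,BBP24}.

If there is a single level, then every form is hard and a frame is a building set.
When $\cB=\cG$ contains all circuits, $Q$ is a nestohedron and $P$ is an acyclonestohedron of \cite{MPP}, up to the choice of coefficients.
In this case a stratified compactification is obtained in \cite{MPP} from work of Gaiffi \cite{Gai}.

Finally, consider the trees of affine subspaces of $\bR^n$ studied in \cite{BBP24}.
Such a configuration assigns a coordinate $x_v$ to each non-root vertex of a rooted plane tree of depth $n$.
Take the forms $x_v-x_w$ for vertices of equal depth, with that depth as their level.
Let such a form be hard if $v$ and $w$ are siblings, and otherwise let $D$ consist of the form of their parents.
Its size is then the distance between the two subspaces.
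The edge sets of connected graphs on vertices of a fixed depth make up a frame.
As further brackets, take the nonempty sets of all forms within a subtree containing the root.

For every $n$, Theorems~\ref{main} and~\ref{homeo} then compactify the moduli space of these configurations to a convex polytope.
We have matched types with bracketings only in depth two, in the model of \S\ref{ss:2br}.
For $n\ge3$ we expect the face poset to be the categorical $n$-associahedron of \cite{BBP24,BBP26}, but we do not prove this identification here.

\end{document}
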